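\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ret}{\mathcal R}
\title{Undecidability in dynamics without Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Using the nine unknowns theorem, Bell found a quadratic birational
endomorphism $f$ of $\A^{17}$ and a subvariety $Z$ for which one cannot
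decide whether the orbit of $Z$ meets a given closed set. We give a short,
elementary proof of his theorem that assumes only the undecidability of
the halting problem.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be an endomorphism of a variety $X$ in characteristic zero. For
closed subsets $Z$ and $V$ of $X$, consider the \emph{return set}
\[
\Ret_f(Z,V)=\{n\in\N: f^n(Z)\cap V\neq\varnothing\}.
\]
Here $\N$ contains $0$, and for varieties defined over $\Q$ we work with
points over $\overline{\Q}$. When $Z$ is a point, the dynamical
Mordell--Lang conjecture predicts that this set is eventually periodic.
Xie \cite[Question 69(i)]{Xie} asked whether the same holds for
irreducible $Z$ and $V$ with $\dim Z+\dim V<\dim X$. Lee and Nam showed
that it does not, by realizing the composite numbers as a return set; see
\cite[Example 1.12]{YZ}. Bell developed their example into the following
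result.

\begin{theorem}[{Bell \cite[Theorem 1.2]{Bell}}]\label{thm:bell}
For some quadratic birational endomorphism $f$ of $\A^{17}_{\Q}$ and some
closed subvariety $Z$, the following problem is undecidable: given
equations over $\Q$ for a closed subset $V$, determine whether
$\Ret_f(Z,V)$ is empty.
\end{theorem}

Bell uses the dynamics to force the coordinates of a point to be natural
numbers, and takes the equation of $V$ from Matiyasevich's nine unknowns
theorem \cite{Jones}. This deduction is very quick, but the theorem behind
it is difficult. Its proof starts from the
Davis--Putnam--Robinson--Matiyasevich (DPRM) theorem, compresses an
arbitrary Diophantine equation into a divisibility property of a binomial
coefficient, and then uses Pell equations to express that property with
very few unknowns.

The point of this note is that the dynamics can compute a binomial
coefficient by itself, at the cost of two coordinates. A Turing machine can
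be encoded directly in such a coefficient, so the DPRM theorem, the nine
unknowns theorem and Pell equations all drop out of the argument. We prove
the following.

\begin{theorem}\label{thm:main}
There are an explicit quadratic birational endomorphism $f$ of
$\A^{17}_{\Q}$ and an affine subspace $Z\simeq\A^6$ with the following
property. From a Turing machine $M$ and an input $w$, one can compute
equations over $\Q$ for a closed subvariety $V\simeq\A^9$ such that
$\Ret_f(Z,V)$ is a tail $\{n:n\geq n_0\}$ of $\N$ if $M$ halts on $w$, and
is empty otherwise.
\end{theorem}

Theorem~\ref{thm:bell} follows, since no algorithm decides whether a given
Turing machine halts on a given input \cite[Theorem 5.1]{Sipser}. The same
example yields two refinements that Bell obtains separately, in dimensions
$18$ and $19$ \cite[Sections 4 and 5]{Bell}. First, $Z$ and $V$ are smooth
and irreducible and satisfy Xie's inequality. Second, each return set is
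empty or a tail. We do not try to minimize the dimension. Smaller values
follow from Bell's argument and recent improvements of the nine unknowns
theorem, due to Sun \cite{Sun} and to Sun and Xie (as reported in
\cite{SunQ}).

Several of our ingredients are borrowed. Testing a coordinate by a product
that eventually vanishes is the idea of Lee and Nam. The description of a
computation by local rules is the standard one from the Cook--Levin
theorem; see \cite{Sipser}. Checking computations by means of digits and
binomial coefficients goes back to Matiyasevich \cite{Mat}, with later
versions by Jones and Matiyasevich \cite{JM} and van Emde Boas \cite{vEB}.
The packing of several digit conditions into one central binomial
coefficient appears in \cite{Jones}, and the merging of an inequality with
a divisibility condition follows an idea of Matiyasevich and Robinson
\cite{MR}. Our contribution is to obtain the binomial coefficient by
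summing the Lee--Nam products along the orbit, and to give an encoding
economical enough to fit in the required dimension.

Section~\ref{sec:cert} expresses halting as the existence of a finite set
of integers closed under certain rules. Section~\ref{sec:eleven} turns this
into a condition on the digits of a single number. In
Section~\ref{sec:map} we write down $f$, $Z$ and $V$ and prove
Theorem~\ref{thm:main}.

\section{Finite certificates of halting}\label{sec:cert}

Fix a Turing machine $M$ and an input $w$. We make the usual
normalizations: $M$ is deterministic, its single tape is infinite to the
right, and its head starts on the first cell and never leaves the tape. It
halts by entering a designated state, different from the initial one. The
tape is initially blank beyond the first $h\geq1$ cells, which hold $w$.

A \emph{letter} is a tape symbol, a pair consisting of a tape symbol and a
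nonhalting state (describing the cell under the head), or a wall $\#$. We
identify the letters with $0,\ldots,k-1$, so that the blank is $0$ and the
wall is $1$. A cell under a halted head is denoted by $*$, which is not a
letter.

For letters $a,b,c$, let $\delta(a,b,c)$ be the content, after one step of
$M$, of a cell that holds $b$ and has neighbours $a$ and $c$. We set
$\delta(a,\#,c)=\#$, so that a head moving into a wall is lost. On other
triples with more than one head, the value is immaterial. Finally, we let
$\delta$ take the value $*$ whenever one of its arguments is $*$.

Given $\ell\geq h+2$, let $u_0,\ldots,u_{\ell-1}$ consist of a wall, the
first $\ell-2$ cells of the initial configuration, and another wall.
Continue the sequence by
\begin{equation}\label{eq:rec}
u_{i+\ell}=\delta(u_i,u_{i+1},u_{i+2})\qquad(i\geq0).
\end{equation}
We let the integer $ki+a$ stand for the assertion that $u_i$ is the letter
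$a$.

\begin{definition}\label{def:cert}
A \emph{rule} is a quadruple of letters $(a,b,c,d)$ with
$\delta(a,b,c)=d$. An \emph{$\ell$-certificate} is a finite set
$S\subseteq\N$ such that
\begin{enumerate}
\item[(i)] $ki+u_i\in S$ for $0\leq i<\ell$;
\item[(ii)] for every rule $(a,b,c,d)$ and every $i\in\N$, if $S$ contains
$ki+a$, $k(i+1)+b$ and $k(i+2)+c$, then it contains $k(i+\ell)+d$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cert}
The machine $M$ halts on $w$ if and only if there is an $\ell$-certificate
for some $\ell\geq h+2$.
\end{lemma}

\begin{proof}
Cut the sequence $(u_i)$ into rows of length $\ell-1$, so that
$u_{i+\ell}$ lies directly below $u_{i+1}$. By \eqref{eq:rec}, up to and
including its first $*$ the sequence reads $\#\,C_0\,\#\,C_1\,\#\cdots$,
where $C_j$ is the configuration at time $j$ of the machine confined to
$\ell-2$ cells between two walls. The confined machine follows $M$ unless
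it loses its head, in which case it never halts. A halting computation
visits finitely many cells, so $M$ halts on $w$ if and only if $*$ occurs
for some $\ell$.

If $*$ does not occur, then by induction any set satisfying (i) and (ii)
contains $ki+u_i$ for every $i$, and is therefore infinite. Suppose that
$*$ does occur. By \eqref{eq:rec}, $u_i=*$ implies
$u_{i+\ell-1}=u_{i+\ell}=*$. Every large integer is a sum of copies of
$\ell-1$ and $\ell$, so $u_i=*$ for all large $i$. Hence
$\{ki+u_i:u_i\neq *\}$ is finite, and it is an $\ell$-certificate.
\end{proof}

\section{These go to eleven}\label{sec:eleven}

From now on, all digits are taken in base $11$. Let $\cC$ be the set of
natural numbers whose digits are all at most $5$. We need the following
case of Kummer's theorem on carries.

\begin{lemma}\label{lem:kummer}
A natural number $a$ lies in $\cC$ if and only if $11\nmid\binom{2a}{a}$.
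\end{lemma}

\begin{proof}
The exponent of $11$ in $(2a)!/(a!)^2$ is
$\sum_{j\geq1}\bigl(\lfloor 2a/11^j\rfloor-2\lfloor a/11^j\rfloor\bigr)$.
The $j$th term is $0$ if the last $j$ digits of $a$ form a number at most
$(11^j-1)/2=(55\cdots5)_{11}$, and is $1$ otherwise. Thus all terms vanish
exactly when $a\in\cC$.
\end{proof}

We shall arrange that every defect in a proposed certificate produces a
digit greater than $5$.

\begin{proposition}\label{prop:poly}
From $M$ and $w$ one can compute a polynomial $A\in\Q[X,P,Q]$ such that
$M$ halts on $w$ if and only if
\[
A(x,11^m,11^e)\in\cC\quad\text{for some }x,m,e\in\N\text{ with }x\leq11^m.
\]
\end{proposition}

\begin{proof}
Let $x,m,e\in\N$ with $x\leq11^m$. Put $\ell=h+2+e$, $N=k(m+\ell+1)$ and
$R=11^N$, and for each letter $d$ consider
\[
J=\frac{R-1}{10},\qquad
J_d=11^d\,\frac{R-1}{11^k-1},\qquad
I=\sum_{i=0}^{\ell-1}11^{ki+u_i}.
\]
These numbers have only the digits $0$ and $1$. The ones occupy,
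respectively, all positions $0\leq n<N$, those with $n\equiv d\pmod k$,
and those listed in Definition~\ref{def:cert}(i). Let
\[
F_0=J-x,\qquad F_1=(J-x)+(4J+I),
\]
and let $F_2,\ldots,F_g$ be the numbers
\begin{equation}\label{eq:rule}
11^{k\ell+d}\bigl(11^{-a}+11^{-k-b}+11^{-2k-c}\bigr)x+(J-x)+2J_d,
\end{equation}
one for each rule $(a,b,c,d)$. Since $\ell\geq3$, the first term of
\eqref{eq:rule} is a sum of three numbers $11^\nu x$ with
$0\leq\nu<k(\ell+1)$, and $x\leq 11^\nu x\leq11^{N-1}\leq J$ for such
$\nu$. Hence every $F_i$ is an integer with $0\leq F_i\leq6J<R$.

We claim that $F_0,\ldots,F_g$ all lie in $\cC$ if and only if
$x=\sum_{n\in S}11^n$ for an $\ell$-certificate $S$.

The $N$ digits of $4J+I$ are $5$ at the positions listed in (i) and $4$
elsewhere, so adding it to an element of $\cC$ causes no carries. Thus
$F_0,F_1\in\cC$ exactly when the digits of $J-x$ are all $0$ or $1$, and
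are $0$ at those positions. Equivalently, $x=\sum_{n\in S}11^n$ for a set
$S$ satisfying (i). Assume this, and note that $S\subseteq\{0,\ldots,m\}$.
Let $\chi:\Z\to\{0,1\}$ be the indicator function of $S$. Writing a
position $0\leq n<N$ as $n=j+k\ell+d$ with $j\in\Z$, we find that the
coefficient of $11^n$ in \eqref{eq:rule} is
\[
\chi(j+a)+\chi(j+k+b)+\chi(j+2k+c)+\bigl(1-\chi(j+k\ell+d)\bigr)+
\begin{cases}2&\text{if }k\mid j,\\0&\text{otherwise.}\end{cases}
\]
These coefficients lie between $0$ and $6$, so they are the digits of
\eqref{eq:rule}. The value $6$ occurs precisely when $j=ki$ for an
$i\in\N$ at which (ii) fails for this rule. Any such failure has
$ki\leq m$, and so does correspond to a position $n<N$. This proves the
claim.

Now concatenate the digit strings by setting
\[
A=F_0+F_1R+\cdots+F_gR^g.
\]
Then $A\in\cC$ if and only if every $F_i$ lies in $\cC$. For any
certificate $S$ we have $\sum_{n\in S}11^n\leq11^m$ once $m$ is large. By
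the claim and Lemma~\ref{lem:cert}, $M$ therefore halts on $w$ if and only
if $A\in\cC$ for some $x,m,e$ as above.

Finally, with $P=11^m$ and $Q=11^e$ we have $R=(11^{h+3}PQ)^k$,
$11^{k\ell}=(11^{h+2}Q)^k$, and
\[
I=\sum_{i=0}^{h}11^{ki+u_i}
+11^{k(h+1)}\Bigl(\frac{Q^k-1}{11^k-1}+11\,Q^k\Bigr),
\]
where $u_0,\ldots,u_h$ do not depend on $\ell$. So $A$ is a polynomial in
$x,P,Q$ whose rational coefficients can be computed from $M$ and $w$.
\end{proof}

\section{Half a row of Pascal's triangle}\label{sec:map}

Give $\A^{17}$ the coordinates $t,v,r,s,z,x_1,\ldots,x_6,y_1,\ldots,y_6$.
Let $f$ fix $z,x_1,\ldots,x_6$ and act on the other coordinates by
\begin{equation}\label{eq:map}
\begin{aligned}
t&\mapsto t+1, &\qquad y_i&\mapsto(x_i-t)\,y_i\quad(1\leq i\leq4),\\
v&\mapsto 11v, & y_i&\mapsto(x_i-v)\,y_i\quad(i=5,6),\\
r&\mapsto(x_1+t+1)\,r, & s&\mapsto(x_1+t+1)(s+y_1).
\end{aligned}
\end{equation}
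This map is quadratic. It is birational, since from the image of a general
point we recover rationally first $t$ and $v$, then $r$ and the $y_i$, and
then $s$. Let $Z\simeq\A^6$ be given by
\[
t=s=z=0,\qquad v=r=y_1=\cdots=y_6=1.
\]
The first line of \eqref{eq:map} is the Lee--Nam test for natural numbers,
and the second is the same test for powers of $11$. The third adds up half
a row of Pascal's triangle. Because the row ends, the sum stays available
for as long as the other tests need to run.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the point of $Z$ with coordinates $x_1,\ldots,x_6\in\overline{\Q}$,
and write $y_i(n)$, $r(n)$, $s(n)$ for the coordinates of its $n$th
iterate. Then
\[
y_i(n)=\prod_{j=0}^{n-1}(x_i-j)\quad(1\leq i\leq4),\qquad
y_i(n)=\prod_{j=0}^{n-1}(x_i-11^j)\quad(i=5,6).
\]
Thus $y_1(n)=\cdots=y_6(n)=0$ if and only if
\begin{equation}\label{eq:range}
x_1,\ldots,x_4\in\{j\in\N:j<n\},\qquad
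x_5,x_6\in\{11^j:0\leq j<n\}.
\end{equation}
Suppose that this holds, and put $a=x_1$. Then
$r(j)=(a+1)\cdots(a+j)\neq0$ for all $j$, and
\[
\frac{s(j+1)}{r(j+1)}-\frac{s(j)}{r(j)}
=\frac{y_1(j)}{r(j)}
=\frac{a(a-1)\cdots(a-j+1)}{(a+1)\cdots(a+j)}
=\binom{2a}{a+j}\Big/\binom{2a}{a}.
\]
Since $s(0)=0$ and $n>a$, summing over $0\leq j<n$ gives
\begin{equation}\label{eq:rho}
\frac{s(n)}{r(n)}=\rho(a),\qquad\text{where }\
\rho(a)=\frac12+\frac{4^a}{2\binom{2a}{a}}.
\end{equation}
The rational number $\rho(a)$ is positive, and by Lemma~\ref{lem:kummer}
its denominator is prime to $11$ if and only if $a\in\cC$.

Let $A$ be the polynomial of Proposition~\ref{prop:poly}, and define $V$ by
\begin{gather*}
y_1=\cdots=y_6=0,\qquad x_1=A(x_2,x_5,x_6),\\
z=\bigl(1+11(x_5-x_2)\bigr)(1+11x_3)\,s-x_4r.
\end{gather*}
This is a graph over the coordinates $t,v,r,s,x_2,\ldots,x_6$, so
$V\simeq\A^9$. As $z$ vanishes on $f^n(Z)$, equation \eqref{eq:rho} shows
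that $n\in\Ret_f(Z,V)$ if and only if the system
\begin{equation}\label{eq:system}
x_1=A(x_2,x_5,x_6),\qquad
\bigl(1+11(x_5-x_2)\bigr)(1+11x_3)\,\rho(x_1)=x_4
\end{equation}
has a solution satisfying \eqref{eq:range}. The system does not involve
$n$, and the ranges in \eqref{eq:range} increase with $n$. So the return
set is a tail of $\N$ if \eqref{eq:system} has a solution in which
$x_1,\ldots,x_4\in\N$ and $x_5,x_6\in\{1,11,11^2,\ldots\}$, and it is empty
otherwise.

For $x_1,x_2,x_5\in\N$, the second equation of \eqref{eq:system} is
solvable in $x_3,x_4\in\N$ if and only if
\[
x_2\leq x_5\qquad\text{and}\qquad x_1\in\cC.
\]
Indeed, in a solution the left side is nonnegative, which forces
$x_2\leq x_5$. Moreover, the denominator of $\rho(x_1)$ then divides an
integer congruent to $1$ modulo $11$, which forces $x_1\in\cC$. Conversely,
under these two conditions we may choose $x_3\in\N$ so that this
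denominator divides $1+11x_3$, and the left side is then a natural number.

The return set is therefore nonempty exactly when $A(x_2,x_5,x_6)\in\cC$
for some powers $x_5,x_6$ of $11$ and some integer $0\leq x_2\leq x_5$. By
Proposition~\ref{prop:poly}, this happens if and only if $M$ halts on $w$.
\end{proof}

\begin{remark}
The coordinate $z$ serves only to make $V$ a graph, as in
\cite[Section 3]{Bell}. Restricting to the hyperplane $z=0$ proves
Theorem~\ref{thm:bell} in $\A^{16}$. Also, the degree of $A$ is bounded in
terms of $M$ alone. Taking $M$ to be a universal machine, we see that the
problem remains undecidable when $V$ is given by eight equations of
bounded degree.
\end{remark}

\section*{AI declaration}

The argument and the text of this note were produced by an AI model.

\end{document}
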